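\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Iso}{\mathrm{Iso}(M)}
\newcommand{\sg}{\mathsf{o}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Qga}{Q_{\mathrm{ga}}}
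\newcommand{\Qfl}{Q_{\mathrm{fl}}}
\newcommand{\qiso}{\mathrm{QISO}^+_J}
\newcommand{\qisot}{\widetilde{\mathrm{QISO}}{}^+_J}
\newcommand{\qisor}{\mathrm{QISO}^+_{\R}}
\renewcommand{\bar}{\overline}

\title{Quantum isometries of almost-commutative geometries\\ and of the full Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the quantum isometry group of $M\times F$ for every closed connected spin manifold $M$ and every finite even real spectral triple $F$. For the Standard Model we solve the resulting relations for all Yukawa matrices. In the physical case the answer is the free product $C(G)*C(U(1))*\bigl(C(G)*_wA_{\mathrm{aut}}(M_3(\C))\bigr)$, where $G$ is the group of isometries of $M$ preserving the orientation and the spin structure, and $*_w$ is the free wreath product. We also treat the real form of the algebra.
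\end{abstract}

\section{Introduction}

In the description of particle physics by noncommutative geometry, space-time is the product $M\times F$ of a compact spin manifold and a finite noncommutative space, and the Standard Model corresponds to one choice of $F$ \cite{Con94,CCM07,CM08}. Gravity and the gauge interactions then originate in the symmetries of a single spectral triple. The symmetries of a noncommutative space need not form a group, so one would like to know all the compact quantum groups that act isometrically on $M\times F$.

The setting for this question is the theory of quantum isometry groups \cite{Gos09,BG09,Gos10}, which extends Wang's quantum automorphism groups \cite{Wan98} to spectral triples. Both factors of $M\times F$ have been studied. Bhowmick, D'Andrea and D\k{a}browski \cite{BDD11} computed the universal quantum group $\qisot(F)$ of the finite space of the Standard Model, under non-degeneracy assumptions on the masses. They found that the part acting on the algebra is
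$$
\qiso(F)=C(U(1))*A_{\mathrm{aut}}(M_3(\C))\,.
$$
They also showed that $\qisot(F)$ coacts on $M\times F$, trivially on $M$, which bounds the symmetry of the product from below. Quantum gauge groups of finite spectral triples were then introduced in \cite{BDDD14}. A closed connected manifold, in contrast, has only classical symmetries. This was proved in \cite{GJ18} for coactions commuting with the Laplacian, in \cite{Gos20} for smooth coactions, and in \cite{CG20} for coactions preserving the distance. Products of manifolds whose spectra do not mix are treated in \cite{BBD12}. To our knowledge, the quantum isometry group of $M\times F$ has not been determined.

In this article we compute it. Theorem \ref{thm:main} gives generators and relations for $\qisot(M\times F)$, for every closed connected $M$ and every finite even real $F$. Theorem \ref{thm:SM} solves these relations for the Standard Model, with no assumption on the Yukawa matrices. Let $G$ be the group of isometries of $M$ preserving the orientation and the spin structure, and $\widetilde G$ its double cover acting on spinors. If both up-type and down-type couplings are present, then
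\begin{equation}\label{eq:intro}
\qiso(M\times F)\simeq C(G)*C(U(1))*\bigl(C(G)*_wA_{\mathrm{aut}}(M_3(\C))\bigr)\,,
\end{equation}
and for generic couplings
$$
\qisot(M\times F)\simeq C(\widetilde G)*C(U(1))*A_u(3)\,.
$$
The results on the two factors would suggest $C(G)\otimes\qiso(F)$ in place of \eqref{eq:intro}. That guess fails whenever $G$ is nontrivial: the isometries of $M$ are free from the internal symmetries, and they occur twice. When $M$ has no isometries we recover the quantum groups of \cite{BDD11}, now for all Yukawa matrices. Disconnected manifolds and inner fluctuations of the Dirac operator are not considered here.

The rigidity theorems quoted above do not apply directly, because a quantum isometry of $M\times F$ need not preserve the subalgebra $C(M)$. We use instead the realization of the geodesic flow as conjugation by the wave group modulo compact operators (cf.~\cite{Con95}). This flow is preserved by every quantum isometry, and Egorov's theorem then forces the commutation relations we need.

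The article is organized as follows. Sec.~\ref{sec:cqg} fixes the definitions. Sec.~\ref{sec:prod} states the general theorem and constructs the basic family of symmetries. Sec.~\ref{sec:SM} deals with the Standard Model, and Sec.~\ref{sec:real} with its real algebra. Theorem \ref{thm:main} is proved in Sec.~\ref{sec:proof}.

Tensor products of $C^*$-algebras are minimal, free products are full and unital, and homomorphisms are unital $*$-homomorphisms. We write $\K(\HH)$ for the compact operators, $\mathcal M(\,\cdot\,)$ for multipliers, and $M_N$ for $M_N(\C)$, with matrix units $e_{ij}$. Tensor factors equal to $1$ are often omitted.

\section{Compact quantum groups and quantum isometries}\label{sec:cqg}

\subsection{Compact quantum groups and free wreath products}

We follow the conventions of \cite{Wor95,Wan95}. A \emph{compact quantum group} (CQG) is a unital $C^*$-algebra $Q$ with a coassociative homomorphism $\Delta:Q\to Q\otimes Q$ such that $\Delta(Q)(1\otimes Q)$ and $\Delta(Q)(Q\otimes1)$ span dense subspaces. A \emph{unitary corepresentation} on $\HH$ is a unitary $U\in\mathcal M(\K(\HH)\otimes Q)$ with $(\id\otimes\Delta)U=U_{(12)}U_{(13)}$. A matrix $T$ over a $C^*$-algebra is \emph{biunitary} if $T$ and $\bar T:=((T_{ij}^*))$ are unitary. The CQG $A_u(N)$ is the universal $C^*$-algebra generated by an $N\times N$ biunitary.

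We use two standard facts (see \cite{MD98}). The density conditions hold whenever $Q$ is generated by biunitaries satisfying $\Delta(T_{ij})=\sum_kT_{ik}\otimes T_{kj}$. The restriction of a unitary corepresentation of a CQG to an invariant subspace is unitary.

\begin{df}\label{def:wr}
Let $G$ be a compact Lie group. We denote by $A_w(N,G)$ the universal $C^*$-algebra generated by the matrix entries of a homomorphism
$$
\theta:M_N\otimes C(G)\to M_N\otimes A_w(N,G)
$$
such that the $N^2\times N^2$ matrix $a$ defined by $\theta(e_{ij}\otimes1)=\sum_{k,l}e_{kl}\otimes a_{kl,ij}$ is unitary.
\end{df}

This is the free wreath product $C(G)*_wA_{\mathrm{aut}}(M_N)$ of Fima and Pittau \cite{FP16} (see also \cite{FT25}), but we shall only use the definition just given. Note that $A_w(1,G)=C(G)$ and $A_w(N,\{1\})=A_{\mathrm{aut}}(M_N)$. The abelianization of $A_w(N,G)$ is $C(G\times PU(N))$. Descriptions of free wreath products in the spirit of the next lemma appear in \cite{LT16,FP16,FW24}.

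\begin{lemma}\label{lemma:wr}
Let $K$ be a separable infinite-dimensional Hilbert space. The representations of $A_w(N,G)$ on $K$ are exactly those of the form
$$
\theta(b\otimes h)\mapsto T\bigl(b\otimes r(h)\bigr)T^*\,,
$$
with $T\in M_N\otimes\B(K)$ biunitary and $r$ a representation of $C(G)$ on $K$.
\end{lemma}

\begin{proof}
Any two unital representations of $M_N$ on $\C^N\otimes K$ are unitarily equivalent. So in a given representation $\theta(b\otimes1)=T(b\otimes1)T^*$ for some unitary $T$. The operators $T^*\theta(1\otimes h)T$ commute with $M_N\otimes1$, which defines $r$. Finally $a_{kl,ij}=T_{ki}T_{lj}^*$, that is $a=T_{(13)}\bar T_{(23)}$. Hence $a$ is unitary if and only if $\bar T$ is.
\end{proof}

By the lemma, $A_w(N,G)$ embeds in $C(G)*A_u(N)$ as the subalgebra generated by the elements $T_{ki}hT_{lj}^*$. It is therefore a CQG. For a representative function $h$ with coproduct $\sum h_{(1)}\otimes h_{(2)}$,
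\begin{equation}\label{eq:coprodtheta}
(\id\otimes\Delta)\,\theta(b\otimes h)=\sum\bigl(\theta(\,\cdot\,\otimes h_{(1)})\otimes\id\bigr)\,\theta(b\otimes h_{(2)})\,.
\end{equation}

\subsection{Quantum isometries of real spectral triples}

Let $(\A,\HH,D,\gamma,J)$ be a real spectral triple, with $\gamma=1$ in the odd case. For $U\in\mathcal M(\K(\HH)\otimes Q)$ and $\xi,\eta\in\HH$, write $U_{\eta,\xi}:=\langle\eta\otimes1,U(\xi\otimes1)\rangle\in Q$ for its coefficients.

\begin{df}[\cite{Gos10,BDD11}]\label{def:fam}
A \emph{quantum family of isometries} with coefficients in a unital $C^*$-algebra $Q$ is a unitary $U\in\mathcal M(\K(\HH)\otimes Q)$ such that
\begin{itemize}\itemsep=0pt
\item[(a)] $U$ commutes with $D\otimes1$ and $\gamma\otimes1$;
\item[(b)] $U_{J\eta,J\xi}=(U_{\eta,\xi})^*$ for all $\xi,\eta\in\HH$;
\item[(c)] $(\id\otimes\omega)\Ad_U(a)\in\A''$ for all $a\in\A$ and all states $\omega$ of $Q$, where $\Ad_U(a)=U(a\otimes1)U^*$.
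\end{itemize}
\end{df}

Condition (b) is the condition $(J\otimes*)U(\xi\otimes1)=U(J\xi\otimes1)$ written in coefficients. Consider the pairs $(Q,U)$ in which $Q$ is a CQG and the family $U$ is a corepresentation. The universal such pair is denoted by $\qisot$. The \emph{quantum isometry group} $\qiso$ is its subalgebra generated by the coefficients of the operators $\Ad_U(a)$, $a\in\A$. No continuity or smoothness of $\Ad_U$ is assumed.

\section{Quantum isometries of an almost-commutative geometry}\label{sec:prod}

\subsection{The space $M\times F$ and the lifts of isometries}\label{sec:lifts}

Throughout, $M$ is a closed connected Riemannian spin manifold of dimension $d\geq1$, with spinor bundle $S$, and $\HH_M=L^2(M,S)$. Clifford multiplication satisfies $c(\ee)^2=-|\ee|^2$, and $D_M=\sum_jc(\ee^j)\nabla_j$ in an oriented orthonormal coframe. The volume element $c(\ee^1)\cdots c(\ee^d)$ is a scalar for odd $d$, and a multiple of the grading $\gamma_M$ for even $d$. The real structure $J_M$ is a parallel antiunitary bundle map with $J_M^2=\pm1$ and $J_Mc(\ee)=\pm c(\ee)J_M$.

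Let $F=(B,H_F,D_F,\gamma_F,J_F)$ be a finite even real spectral triple, with $B\subset\B(H_F)$ a unital complex $*$-subalgebra. Thus $\gamma_F$ commutes with $B$ and anticommutes with $D_F$. The antiunitary $J_F$ has square $\pm1$ and commutes with $D_F$ and $\gamma_F$ up to signs. The algebra $B^\circ:=J_FBJ_F^{-1}$ commutes with $B$. The product $M\times F$ is
$$
\A=C^\infty(M)\otimes B\,,\quad\HH=\HH_M\otimes H_F\,,\quad D=D_M\otimes\gamma_F+1\otimes D_F\,,\quad J=J_M\otimes J_F\,,
$$
with $\gamma=\gamma_M\otimes\gamma_F$ for even $d$ and $\gamma=1$ for odd $d$.\footnote{No sign relation between $J$ and $D$ is used, so for even $d$ either of the real structures $J_M$, $\gamma_MJ_M$ may be taken. This covers the convention $D_M\otimes1+\gamma_M\otimes D_F$ of \cite{CM08}: for $d=4$ and the Standard Model, the unitary $\frac12(1+\gamma_M)\otimes1+\frac12(1-\gamma_M)\otimes\gamma_F$ carries it to ours and replaces $J_M$ by $\gamma_MJ_M$.} Note that $D^2=D_M^2\otimes1+1\otimes D_F^2$ commutes with $J$.

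For $X=\sum T_k\otimes q_k\in\B(H_F)\otimes Q$ put
$$
\bar X:=\sum J_FT_kJ_F^{-1}\otimes q_k^*\,,\qquad X^t:=(\bar X)^*\,.
$$
The bar is not multiplicative. However,
\begin{equation}\label{eq:bar}
\bar{XX'}=\bar{X'}\;\bar X\qquad\text{if the first legs of $X$ and $X'$ lie in commuting algebras.}
\end{equation}

We now describe how isometries act on spinors. For $g\in\Iso$ let $\sg(g)=\pm1$ according as $g$ preserves or reverses the orientation. For $x\in M$, consider the linear maps $T:S_x\to S_{gx}$ with
$$
T\,c(\ee)=\sg(g)\,c(g_*\ee)\,T\qquad\text{for all }\ee\in T_x^*M\,.
$$
By Schur's lemma they form a complex line consisting of multiples of a unitary; for odd $d$, the sign makes the two volume elements agree. Those commuting with $J_M$ form a real line. As $x$ varies we obtain a Euclidean real line bundle $\Lambda_g$, which is parallel in $\mathrm{Hom}(S,g^*S)$.

Such a bundle has a unique metric connection and is determined by its holonomy $\ell(g)\in H^1(M;\Z_2)$. The $\Lambda_g$ form a bundle over $\Iso\times M$, so $\ell$ is locally constant. Fix a bundle $\Lambda_\ell$ in each class, with $\Lambda_0=M\times\R$, and let $D_\ell$ be the Dirac operator of $S\otimes\Lambda_\ell$. A \emph{lift} of $g$ is an isometric isomorphism $\Lambda_{\ell(g)}\to\Lambda_g$. The lifts form a double cover of $\Iso$, of which we fix a Borel section $s$. Through the evaluation map $S\otimes\Lambda_g\to g^*S$, a lift defines a unitary $w:L^2(M,S\otimes\Lambda_{\ell(g)})\to\HH_M$, and
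\begin{equation}\label{eq:lift}
wfw^*=f\circ g^{-1},\qquad wD_{\ell(g)}w^*=\sg(g)D_M\,,\qquad w\gamma_Mw^*=\sg(g)\gamma_M\quad(d\text{ even})\,.
\end{equation}

The lifts with $\ell(g)=0$ commute with $J_M$ and form a compact Lie group $\widehat G$. It doubly covers an open subgroup $\Gamma=\widehat G/\{\pm1\}$ of $\Iso$. We put $\widetilde G:=\ker\sg\subset\widehat G$ and $G:=\widetilde G/\{\pm1\}$. So $G$ is the group of isometries preserving the orientation and the spin structure.

We identify $C(\Gamma)$ with the even functions on $\widehat G$, and write
$$
C^-:=\{\varphi\in C(\widehat G):\varphi(-w)=-\varphi(w)\}\,.
$$
Let $W$ be the defining representation of $\widehat G$ on $\HH_M$. It preserves the eigenspaces of $D_M^2$, its coefficients lie in $C^-$, and their span is closed under conjugation. We fix finitely many real $\varphi_j\in C^-$ with $\sum_j\varphi_j^2=1$, for instance the real and imaginary parts of a column of $W$ on one eigenspace. For $f\in C^\infty(M)$ and $x\in M$ put $f_x(g):=f(g^{-1}x)$. By the Stone--Weierstrass theorem the $f_x$ generate $C(\Iso)$, hence their restrictions generate $C(\Gamma)$.

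\subsection{Quantum isometries of $M\times F$}

The generators of $\qisot(M\times F)$ will be the values of a linear map on $C^-$. We first describe the maps that occur.

\begin{lemma}\label{lemma:tro}
Let $\mathcal N\subset\B(\LL)$ be a unital $C^*$-algebra. A linear map $\nu:C^-\to\mathcal N$ satisfies
\begin{equation}\label{R1}
\nu(\varphi)\nu(\psi)^*\nu(\chi)=\nu(\varphi\bar\psi\chi)\,,\qquad\sum\nolimits_j\nu(\varphi_j)\nu(\varphi_j)^*=\sum\nolimits_j\nu(\varphi_j)^*\nu(\varphi_j)=1\tag{R1}
\end{equation}
if and only if
\begin{equation}\label{eq:fact}
\nu(\varphi)=\rho(\varphi\circ s)\,v
\end{equation}
for a unitary $v\in\B(\LL)$ and a homomorphism $\rho:C(\Gamma)\to\mathcal N$, extended to bounded Borel functions by the spectral theorem.
\end{lemma}

\begin{proof}
Clearly \eqref{eq:fact} implies \eqref{R1}. Assume \eqref{R1} and put $\rho(h):=\sum_j\nu(h\varphi_j)\nu(\varphi_j)^*$, so that $\rho(h)\nu(\chi)=\nu(h\chi)$. An operator is determined by its products with the $\nu(\chi)$ on the right. It follows that $\rho$ is unital and multiplicative, and that $\rho(\varphi\bar\psi)=\nu(\varphi)\nu(\psi)^*$. The last identity shows that $\rho$ preserves the involution. Put $v:=\sum_j\rho(\varphi_j\circ s)\nu(\varphi_j)$. Then $vv^*=1$, and $\rho(\varphi\circ s)v=\sum_j\rho(\varphi\varphi_j)\nu(\varphi_j)=\nu(\varphi)$. Finally $v^*v=\sum_j\nu(\varphi_j)^*\nu(\varphi_j)=1$.
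\end{proof}

In particular $\nu$ is contractive. With $\rho'(h):=v^*\rho(h)v$ we have
\begin{equation}\label{eq:module}
\nu(\varphi)\nu(\psi)^*=\rho(\varphi\bar\psi)\,,\quad\nu(\varphi)^*\nu(\psi)=\rho'(\bar\varphi\psi)\,,\quad\rho(h)\nu(\varphi)=\nu(h\varphi)=\nu(\varphi)\rho'(h)\,.
\end{equation}
For $\mathcal N=\B(H_F)\otimes Q$, we apply $\nu$ to the entries of $W$ on each eigenspace of $D_M^2$. This gives a unitary $(\id\otimes\nu)(W)\in\mathcal M(\K(\HH)\otimes Q)$.

\begin{thm}\label{thm:main}
Let $Q$ be a unital $C^*$-algebra. The formula $U=(\id\otimes\nu)(W)$ is a bijection between the quantum families of isometries of $M\times F$ with coefficients in $Q$ and the linear maps $\nu:C^-\to\B(H_F)\otimes Q$ satisfying \eqref{R1} and
\begin{gather}
D_F\nu(\varphi)=\nu(\varphi)D_F\,,\qquad\gamma_F\nu(\varphi)\gamma_F=\nu(\sg\varphi)\,,\tag{R2}\label{R2}\\
\bar{\nu(\varphi)}=\nu(\bar\varphi)\,,\tag{R3}\label{R3}\\
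\nu(\varphi)\,b\,\nu(\psi)^*\in B\otimes Q\tag{R4}\label{R4}
\end{gather}
for all $\varphi,\psi\in C^-$ and $b\in B$. For such a map there is a homomorphism $\theta:B\otimes C(\Gamma)\to B\otimes Q$ with
\begin{equation}\label{eq:theta}
\theta(b\otimes\varphi\bar\psi)=\nu(\varphi)\,b\,\nu(\psi)^*\,,\qquad\nu(\varphi)\,b=\theta(b\otimes1)\,\nu(\varphi)\,,
\end{equation}
and $\Ad_U(f\otimes b)$ is multiplication by the smooth function $x\mapsto\theta(b\otimes f_x)$.

The CQG $\qisot(M\times F)$ is the universal $C^*$-algebra generated by the matrix entries of the $\nu(\varphi)$, subject to linearity and \eqref{R1}--\eqref{R4}. On odd representative functions its coproduct is
\begin{equation}\label{eq:coprodnu}
(\id\otimes\Delta)\nu(\varphi)=\sum\nu(\varphi_{(1)})_{(12)}\,\nu(\varphi_{(2)})_{(13)}\,.
\end{equation}
Its subalgebra $\qiso(M\times F)$ is generated by the entries of $\theta$, which satisfies \eqref{eq:coprodtheta}.
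\end{thm}

The proof is deferred to Sec.~\ref{sec:proof}.

\begin{rem}\label{rem:point}
The answer depends on $M$ only through the group $\widehat G$, its central element $-1$ and the character $\sg$. If $M$ has no nontrivial isometries, then $C^-$ is one-dimensional and \eqref{R1}--\eqref{R4} reduce to Definition \ref{def:fam} for $F$. In that case $\qisot(M\times F)=\qisot(F)$. In general, the coaction of $\qisot(F)$ found in \cite[Sec.~4.1]{BDD11} is the solution in which $\nu(\varphi)$ depends only on $\varphi(1)$.
\end{rem}

\subsection{Gauge, space-time and flavour symmetries}

We construct a solution of \eqref{R1}--\eqref{R4} out of three ingredients. The first is $\widetilde G$.

For the second, let $B_0:=\{b\in B:[D_F,b]=0\}\simeq\bigoplus_iM_{N_i}$. Let $\Qga$ be the free product of the $A_u(N_i)$, and $u\in B_0\otimes\Qga$ the direct sum of their generating matrices. An element of $B_0\otimes Q$ is called biunitary if its components are; it is then unitary, and so is its bar.

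For the third, let $\Qfl$ be the universal $C^*$-algebra generated by the entries of a unitary $Y\in\B(H_F)\otimes\Qfl$ which commutes with $B$, $D_F$ and $\gamma_F$ and satisfies $\bar Y=Y$. Then $Y$ also commutes with $B^\circ$, and $\Qfl$ is a CQG with corepresentation $Y$. We call it the \emph{quantum flavour group}. Put
\begin{equation}\label{eq:model}
\RR:=\Qga*\bigl(C(\widetilde G)\otimes\Qfl\bigr)\,,\qquad\nu_\RR(\varphi):=u\,\bigl(\varphi|_{\widetilde G}\,Y\bigr)\,\bar u\,.
\end{equation}
The product $u\bar u$ is the quantum gauge transformation of \cite{BDDD14}. The point of \eqref{eq:model} is that the isometries of $M$ can be inserted between its two factors, and need not commute with them.

\begin{lemma}\label{lemma:model}
The map $\nu_\RR$ satisfies \eqref{R1}--\eqref{R4}, with $\theta(b\otimes h)=u(b\otimes h|_G)u^*$. It defines a CQG morphism $\iota:\qisot(M\times F)\to\RR$.
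\end{lemma}

\begin{proof}
The elements $u,Y,\bar u$ are unitary and commute with $D_F$ and $\gamma_F$, and $\sg=1$ on $\widetilde G$. This gives \eqref{R1} and \eqref{R2}. Their first legs commute pairwise, so \eqref{eq:bar} gives \eqref{R3}. Since $Y$ and $\bar u$ commute with $B$, we get the formula for $\theta$ and \eqref{R4}. The associated family $uWY\bar u$ is a product of corepresentations whose first legs commute, hence a corepresentation.
\end{proof}

The next lemma recognizes these solutions from their action on the algebra.

\begin{lemma}\label{lemma:recog}
Let $\nu$ be a solution of \eqref{R1}--\eqref{R4} with coefficients in $\B(K)$. Suppose that
\begin{equation}\label{eq:inner}
\theta(b\otimes h)=u\bigl(b\otimes r(h|_G)\bigr)u^*
\end{equation}
for a biunitary $u\in B_0\otimes\B(K)$ and a representation $r$ of $C(G)$ on $K$. Then $\nu$ is the image of $\nu_\RR$ under a representation of $\RR$ on $K$.
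\end{lemma}

\begin{proof}
We write $r(h)$ for $r(h|_G)$. Since $\theta(1\otimes\sg)=1$, each $\nu(\varphi)$ commutes with $\gamma_F$. The map $\nu'(\varphi):=u^*\nu(\varphi)\bar u{}^*$ satisfies \eqref{R1}, its values commute with $D_F$ and $\gamma_F$, and
$$
\nu'(\varphi)\,b\,\nu'(\psi)^*=b\otimes r(\varphi\bar\psi)\,.
$$
By Lemma \ref{lemma:tro}, $\nu'(\varphi)=r(\varphi\circ s)Y$ with the unitary $Y=\sum_jr(\varphi_j\circ s)\nu'(\varphi_j)$. It commutes with $D_F$ and $\gamma_F$, and the last display gives $YbY^*=b$.

Hence $X:=\nu'(\varphi)\bar u$ commutes with $B$, and $\nu(\varphi)=uX$. By \eqref{R3} and \eqref{eq:bar}, $\nu(\bar\varphi)=\bar X\,\bar u$. Thus $\nu'(\bar\varphi)=u^*\bar X$ commutes with $B^\circ$. The first legs of the three factors in $\nu(\varphi)=u\,\nu'(\varphi)\,\bar u$ therefore commute pairwise, and \eqref{R3} becomes $\bar{\nu'(\varphi)}=\nu'(\bar\varphi)$.

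Applying the bar to $\nu'(h\varphi)=r(h)\nu'(\varphi)$ gives $\nu'(\bar h\bar\varphi)=\nu'(\bar\varphi)r(\bar h)$. So the values of $\nu'$ commute with $r(C(G))$, and hence with the Borel extension of $r$. Consequently $Y$ commutes with this extension too, and $\bar Y=Y$. Now $u$, $Y$ and the representation $\varphi\mapsto r(\varphi\circ s)$ of $C(\widetilde G)$ define the required representation of $\RR$.
\end{proof}

\section{Quantum isometries of the Standard Model}\label{sec:SM}

\subsection{The finite space $F$}

We use the triple of \cite{CM08}, over the complex algebra introduced in \cite{BDD11}:
$$
B=\C\oplus\C\oplus M_2\oplus M_3\,,
$$
with minimal central projections $p_1,\dots,p_4$. The Hilbert space $H_F=H_L\oplus H_R\oplus\bar H_L\oplus\bar H_R$ consists of four copies of $\C^2\otimes\C^4\otimes\C^n$. The three factors describe weak isospin, the lepton and the three colours ($\C^4=\C\oplus\C^3$), and $n\geq1$ generations. The real structure exchanges particles and antiparticles by componentwise conjugation. The grading is $+1$ on $H_L\oplus\bar H_R$ and $-1$ on $H_R\oplus\bar H_L$. An element $b=(\lambda,\lambda',q,m)$ acts as
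$$
q\otimes1\otimes1\ \text{ on }H_L\,,\qquad\diag(\lambda,\lambda')\otimes1\otimes1\ \text{ on }H_R\,,\qquad1\otimes\diag(\lambda,m)\otimes1\ \text{ on }\bar H_L,\bar H_R\,.
$$
In particular
\begin{equation}\label{eq:trace}
\tr_{H_F}(b)=8n\lambda+4n\lambda'+4n\,\tr(q)+4n\,\tr(m)\,.
\end{equation}

The operator $D_F$ is self-adjoint and commutes with $J_F$. Up to adjoints and $J_F$-conjugates, it has only two blocks. One is
$$
e_{11}\otimes\bigl(\Upsilon_\nu\oplus(1_3\otimes\Upsilon_u)\bigr)+e_{22}\otimes\bigl(\Upsilon_e\oplus(1_3\otimes\Upsilon_d)\bigr)\;:\;H_R\to H_L\,.
$$
The other is a symmetric matrix $\Upsilon_R$, mapping the right-handed neutrinos $e_1\otimes e_1\otimes\C^n\subset H_R$ to their antiparticles. The five matrices $\Upsilon\in M_n$ are otherwise arbitrary.

We say that \emph{up-type couplings} are present if $(\Upsilon_\nu,\Upsilon_u)\neq(0,0)$, and \emph{down-type couplings} if $(\Upsilon_e,\Upsilon_d)\neq(0,0)$. The subalgebra $B_0$ is defined by two conditions:
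\begin{equation}\label{eq:B0}
\begin{aligned}
&q\text{ is diagonal and }q_{11}=\lambda\,,&&\text{if up-type couplings are present;}\\
&q\text{ is diagonal and }q_{22}=\lambda'\,,&&\text{if down-type couplings are present.}
\end{aligned}
\end{equation}
When both are present, $\Qga=C(U(1))*C(U(1))*A_u(3)$.

Under the action of $B$, $B^\circ$ and $\gamma_F$, the space $H_F$ splits into twelve inequivalent irreducible types, each of multiplicity $n$. They are the left-handed leptons, the left-handed quarks, the right-handed $\nu,e,u,d$, and their conjugates. So $\Qfl$ is generated by six $n\times n$ biunitaries $Y_{\rm l},Y_{\rm q},Y_\nu,Y_e,Y_u,Y_d$. Commutation with $D_F$ amounts to
\begin{equation}\label{eq:flav}
Y_{\rm l}\Upsilon_\nu=\Upsilon_\nu Y_\nu\,,\quad Y_{\rm l}\Upsilon_e=\Upsilon_eY_e\,,\quad Y_{\rm q}\Upsilon_u=\Upsilon_uY_u\,,\quad Y_{\rm q}\Upsilon_d=\Upsilon_dY_d\,,\quad\bar Y_\nu\Upsilon_R=\Upsilon_RY_\nu\,.
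\end{equation}

\subsection{The quantum isometry group}

\begin{thm}\label{thm:SM}
Let $F$ be the finite space of the Standard Model, with any number of generations and any Yukawa matrices.
\begin{itemize}
\item[(i)] The morphism $\iota$ is injective. Thus $\qisot(M\times F)$ is the subalgebra of $\Qga*\bigl(C(\widetilde G)\otimes\Qfl\bigr)$ generated by the coefficients of $U=uWY\bar u$.
\item[(ii)] As a CQG, $\qiso(M\times F)$ is isomorphic to
$$
\PP:=\begin{cases}
C(G)*C(U(1))*A_w(3,G)&\text{if both types of coupling are present,}\\
C(G)*C(G)*C(U(1))*A_w(3,G)&\text{if exactly one is present,}\\
C(G)*C(G)*A_w(2,G)*A_w(3,G)&\text{if neither is present.}
\end{cases}
$$
\end{itemize}
\end{thm}

We prepare the proof with three lemmas. In the first two, $Q=\qisot(M\times F)$, and $\nu,\rho,\theta$ are the universal maps. The operator $\mu\mu^*$ below is the usual tool for splitting coactions on finite-dimensional algebras (cf.~\cite{Ban99,FP16}).

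\begin{lemma}\label{lemma:split}
The map $\theta$ factors through $B\otimes C(G)$. It is a direct sum of homomorphisms $\theta_i:p_iB\otimes C(G)\to p_iB\otimes Q$, each satisfying the condition of Definition \ref{def:wr}.
\end{lemma}

\begin{proof}
Let $\HH_0$ be an eigenspace of $D_M^2$. The space $\HH_0\otimes H_F$ is invariant under $U$ and $J$, so $U$ is biunitary on it. Hence $\Ad_U$ is a unitary corepresentation on $\B(\HH_0\otimes H_F)$ for the Hilbert--Schmidt inner product. The subspace $1\otimes B$ is invariant. Therefore $b\mapsto\theta(b\otimes1)$ is a unitary corepresentation on $B$ for the inner product $\tr_{H_F}(b^*b')$. As it fixes $1$, it preserves $\tr_{H_F}$.

The multiplication $\mu:B\otimes B\to B$ is an intertwiner, hence so is $\mu^*$, and $\mu\mu^*(1)$ is fixed. On $M_N$ with the trace $k\,\tr$ one has $\mu^*(e_{ij})=k^{-1}\sum_le_{il}\otimes e_{lj}$, so $\mu\mu^*=N/k$. By \eqref{eq:trace},
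$$
8n\,\mu\mu^*(1)=p_1+2p_2+4p_3+6p_4\,.
$$
The coefficients are distinct, so $\theta(p_i\otimes1)=p_i\otimes1$ for each $i$. This gives the direct sum decomposition and the unitarity conditions.

By \eqref{eq:theta} and \eqref{R3}, $\nu(\varphi)$ commutes with the $p_i$ and with $p_j^\circ:=J_Fp_jJ_F^{-1}$. The ranges of $p_1p_4^\circ$, $p_2p_4^\circ$, $p_3p_4^\circ$ and $p_4p_3^\circ$ are the right-handed up quarks, the right-handed down quarks, the left-handed quarks and the conjugates of the latter. On each of them $\gamma_F$ is a scalar, so \eqref{R2} gives $\rho(\sg)=1$ there. But $\rho(\sg)=\theta(1\otimes\sg)$ lies in $B\otimes Q$, and $B$ acts faithfully on the sum of these ranges. Hence $\rho(\sg)=1$, which means that $\theta$ factors through $B\otimes C(G)$.
\end{proof}

\begin{lemma}\label{lemma:higgs}
If at least one type of coupling is present, there are a group-like unitary $x_0\in Q$ and homomorphisms $r_1,r_2:C(G)\to Q$ such that
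$$
\theta_3(e_{kk}\otimes h)=e_{kk}\otimes r_k(h)\,,\qquad\theta_3(e_{12}\otimes1)=e_{12}\otimes x_0\,,\qquad r_2(h)=x_0^*\,r_1(h)\,x_0\,.
$$
Moreover $r_1=\theta_1$ if up-type couplings are present, and $r_2=\theta_2$ if down-type couplings are present.
\end{lemma}

\begin{proof}
Suppose up-type couplings are present; the other case is symmetric. The operator $X:=p_3D_Fp_1D_Fp_3$ commutes with every $\nu(\varphi)$. On $H_L$ it equals $e_{11}\otimes X_0$, with
$$
X_0=\Upsilon_\nu\Upsilon_\nu^*\oplus(1_3\otimes\Upsilon_u\Upsilon_u^*)\neq0\,.
$$
From $e_{22}X=0$ and \eqref{eq:theta} we get $\theta_3(e_{22}\otimes1)X=0$, hence $\theta_3(e_{22}\otimes1)e_{11}=0$. Being self-adjoint, $\theta_3(e_{22}\otimes1)$ lies in $e_{22}\otimes Q$, and it equals $e_{22}\otimes1$ because the trace is preserved. The three displayed formulas in the statement follow from the multiplicativity of $\theta_3$, and $x_0$ is group-like by \eqref{eq:coprodtheta}. Finally $\theta(1\otimes h)=\rho(h)$ commutes with $D_F$, so it lies in $B_0\otimes Q$. The last assertion follows from \eqref{eq:B0}.
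\end{proof}

The two lemmas give a surjective homomorphism $\kappa:\PP\to\qiso(M\times F)$. In the three cases of the theorem it is defined on the free factors by
$$
(\theta_1,x_0,\theta_4)\,,\qquad(\theta_1,\theta_2,x_0,\theta_4)\,,\qquad(\theta_1,\theta_2,\theta_3,\theta_4)
$$
respectively. It is a CQG morphism by \eqref{eq:coprodtheta}. The formulas of Lemma \ref{lemma:higgs} define a homomorphism $\theta_\PP:B\otimes C(G)\to B\otimes\PP$ with $(\id\otimes\kappa)\theta_\PP=\theta$.

Call a representation of $\PP$ \emph{classical} if it sends $\theta_\PP$ to $\id_B\otimes\tau$ for a representation $\tau$ of $C(G)$. Every $\tau$ defines such a representation.

\begin{lemma}\label{lemma:dilate}
Let $\pi$ be a representation of $\PP$ on a separable infinite-dimensional Hilbert space. There is a classical representation $\pi_0$ such that $\pi\oplus\pi_0$ sends $\theta_\PP$ to a map of the form \eqref{eq:inner}.
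\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:wr} to each free factor $\theta_i$, recalling that $C(G)=A_w(1,G)$. We obtain biunitaries $T_i$ and representations $\tau_i$ of $C(G)$. Let $\tau$ be a countably infinite multiple of $\bigoplus_i\tau_i$, and $\pi_0$ the corresponding classical representation. Each $\tau_i\oplus\tau$ is unitarily equivalent to $\tau$. So there are a single representation $r$ and unitaries $z_i$ with $\tau_i\oplus\tau=z_i\,r(\,\cdot\,)z_i^*$. In $\pi\oplus\pi_0$ the factor $\theta_i$ is then $u_i(\id\otimes r)u_i^*$, with the biunitary $u_i:=(T_i\oplus1)z_i$.

It remains to define the missing components of $u=(u_1,u_2,u_3,u_4)$. If no coupling is present there are none. If only up-type couplings are present, put $u_3=\diag(u_1,x_0^*u_1)$. If only down-type couplings are present, put $u_3=\diag(x_0u_2,u_2)$. If both are present, put $u_2=x_0^*u_1$ and $u_3=\diag(u_1,u_2)$. In each case $u$ has first leg in $B_0$ by \eqref{eq:B0}, and \eqref{eq:inner} holds.
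\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SM}]
Any pair $(u,r)$ as in \eqref{eq:inner} defines a representation of $\RR$: take $Y=1$ and represent $C(\widetilde G)$ by $\varphi\mapsto r(\varphi\circ s)$. By Lemma \ref{lemma:model}, this representation induces \eqref{eq:inner}.

(ii) The algebra $\PP$ is separable. Apply Lemma \ref{lemma:dilate} to a faithful representation $\pi$. By the observation just made, $\pi\oplus\pi_0$ factors through $\iota\circ\kappa$. Hence $\kappa$ is injective.

(i) The algebra $Q=\qisot(M\times F)$ is separable too. Let $\tilde\pi$ be a faithful representation on a separable infinite-dimensional space, and apply Lemma \ref{lemma:dilate} to $\tilde\pi\circ\kappa$. The classical representation $\pi_0$ has the form \eqref{eq:inner} with $u=1$, so it extends to a representation $\tilde\pi_0$ of $Q$. By Lemma \ref{lemma:recog}, $\tilde\pi\oplus\tilde\pi_0$ factors through $\iota$. Hence $\iota$ is injective.
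\end{proof}

\begin{rem}
By Remark \ref{rem:point}, Theorem \ref{thm:SM} with trivial $G$ computes $\qisot(F)$ and $\qiso(F)$ for all Yukawa matrices. Under the hypotheses of \cite{BDD11}, the matrices $Y_e$ and $Y_u$ are diagonal. After absorbing the sign $W$ into $Y$, the generators used there are
$$
x_0=u_1u_2^*\,,\qquad x_k=u_2(Y_e)_{kk}u_1^*\,,\qquad T_m=u_1(Y_u)_{mm}\bar u_4\,,\qquad\bar V=u_1Y_\nu u_1^*\,.
$$
\end{rem}

\begin{rem}
Suppose that both types of coupling are present and $G\neq\{1\}$. The characters of $\qiso(M\times F)$ form the group $G\times U(1)\times G\times PU(3)$. Those of $C(G)\otimes\qiso(F)$, or of $C(G)*\qiso(F)$, form $G\times U(1)\times PU(3)$. So neither product is the quantum isometry group. Also, $\theta_4(1\otimes h)=T(1\otimes h)T^*$ is not a scalar matrix for non-constant $h$. The coaction therefore preserves neither $C(M)$ nor the centre of $C(M)\otimes B$.
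\end{rem}

\subsection{Two special cases}

Call the Yukawa matrices \emph{generic} if
\begin{itemize}\itemsep=0pt
\item $\Upsilon_\nu,\Upsilon_e,\Upsilon_u,\Upsilon_d$ are invertible and $\Upsilon_R\neq0$;
\item only scalars commute with both $\Upsilon_\nu\Upsilon_\nu^*$ and $\Upsilon_e\Upsilon_e^*$;
\item only scalars commute with both $\Upsilon_u\Upsilon_u^*$ and $\Upsilon_d\Upsilon_d^*$.
\end{itemize}
The last two conditions hold, for instance, if the Dirac masses of each species are distinct and the two mixing matrices have no zero entry.

\begin{prop}\label{prop:generic}
For generic Yukawa matrices,
$$
\qisot(M\times F)\simeq\RR_0:=C(\widetilde G)*C(U(1))*A_u(3)\,.
$$
Let $x_0$ and $T$ generate the last two factors. For both chiralities and every generation, $U$ acts as $W$ on neutrinos, $x_0^*W$ on electrons, $WT$ on up quarks and $x_0^*WT$ on down quarks.
\end{prop}

\begin{proof}
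By \eqref{eq:flav}, $Y_{\rm l}$ commutes with $\Upsilon_\nu\Upsilon_\nu^*$ and $\Upsilon_e\Upsilon_e^*$, so it is a unitary $z_{\rm l}$ times the identity matrix. Invertibility gives $Y_\nu=Y_e=z_{\rm l}1_n$, and $\Upsilon_R\neq0$ gives $z_{\rm l}=z_{\rm l}^*$. Similarly $Y_{\rm q}=Y_u=Y_d=z_{\rm q}1_n$. On the four species, $\nu_\RR(\varphi)$ is therefore
$$
u_1\varphi z_{\rm l}u_1^*\,,\qquad u_2\varphi z_{\rm l}u_1^*\,,\qquad u_1\varphi z_{\rm q}\bar u_4\,,\qquad u_2\varphi z_{\rm q}\bar u_4\,.
$$
The substitution $u_1\mapsto1$, $u_2\mapsto x_0^*$, $u_4\mapsto\bar T$, $Y\mapsto1$ is a CQG morphism $\RR\to\RR_0$ giving the stated corepresentation. The coefficients of the latter generate $\RR_0$, so we have a surjection $\qisot(M\times F)\to\RR_0$.

Conversely, define a homomorphism $\RR_0\to\RR$ by
$$
h\mapsto u_1hu_1^*\quad(h\text{ even})\,,\quad\ \varphi\mapsto u_1\varphi z_{\rm l}u_1^*\quad(\varphi\text{ odd})\,,\quad\ x_0\mapsto u_1u_2^*\,,\quad\ T\mapsto u_1z_{\rm l}z_{\rm q}\bar u_4\,.
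$$
Its composition with the surjection is $\iota$, which is injective.
\end{proof}

For example, on the round sphere $S^4$ one obtains $C(\mathrm{Spin}(5))*C(U(1))*A_u(3)$.

The same method applies to the Einstein--Yang--Mills system, where $B=H_F=M_N$, $D_F=0$, $\gamma_F=1$ and $J_F$ is the adjoint.

\begin{prop}
For the Einstein--Yang--Mills system, $\qiso(M\times F)\simeq A_w(N,G)$.
\end{prop}

\begin{proof}
Since $\gamma_F=1$, \eqref{R2} gives $\rho(\sg)=1$. The first paragraph of the proof of Lemma \ref{lemma:split} holds for any $F$, so $\theta$ defines a surjective CQG morphism $A_w(N,G)\to\qiso(M\times F)$. Here $B_0=B$. By Lemma \ref{lemma:wr}, a faithful representation of $A_w(N,G)$ has the form \eqref{eq:inner}, and therefore extends to $\RR$. So the morphism is injective.
\end{proof}

\section{The real algebra of the Standard Model}\label{sec:real}

The algebra of the Standard Model is the real algebra $\C\oplus\mathbb H\oplus M_3$. Real-valued functions on $M$ tensored with it have complexification $C(M)\otimes(B\oplus M_3)$, with conjugation
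$$
\sigma\bigl(f\otimes(\lambda,\lambda',q,m,m')\bigr)=\bar f\otimes(\bar{\lambda'},\bar\lambda,\sigma_2\bar q\sigma_2,\bar{m'},\bar m)\,,
$$
where $\sigma_2$ is the second Pauli matrix. Following \cite[Sec.~5]{BDD11}, call a family $U$ \emph{real} if $\Ad_U$ extends from the summand $C(M)\otimes B$ to a homomorphism $\hat\alpha$ on the whole complexification with $(\sigma\otimes*)\hat\alpha=\hat\alpha\sigma$. In this section, bars over matrices are entrywise adjoints. The next proof adapts the half-commutation argument of \cite{BDD11}.

\begin{lemma}\label{lemma:real}
A family is real if and only if $\theta_1=\theta_2$, the entries of $\theta_3$ commute with each other, and the entries of $\theta_4$ commute with each other.
\end{lemma}

\begin{proof}
On the first two summands, compatibility with $\sigma$ means $\theta_1=\theta_2$. For $i=3,4$ put $\theta_i^\sharp(b\otimes h):=\bar{\theta_i(\bar b\otimes\bar h)}$. On the last summand $\hat\alpha$ is necessarily given by $\theta_4^\sharp$. On the third, compatibility means that $\theta_3^\sharp$ agrees with $\Ad_{\sigma_2}\circ\theta_3\circ\Ad_{\sigma_2}$ on the elements $b\otimes f_x$. If the entries of $\theta_i$ commute, then $\theta_i$ factors through $C(G\times PU(N))$, with $N=2$ or $3$. In that case $\theta_4^\sharp$ is a homomorphism, and the condition on $\theta_3$ holds because $SU(2)\subset\mathbb H$.

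Conversely, if the family is real, then for $i=3,4$ and each $x$ the map $f\otimes b\mapsto\theta_i^\sharp(b\otimes f_x)$ is multiplicative. Use Lemma \ref{lemma:wr} in a faithful representation of the algebra generated by the entries of $\theta_i$, and write $h$ for $r(h)$. The $(k,l)$ entry of $\theta_i^\sharp(e_{mj}\otimes h)$ is $T_{lj}hT_{km}^*$. For $h=f_x$ and $h'=f'_x$, multiplicativity reads
$$
\sum\nolimits_pT_{pj}\,h\,T_{km}^*T_{lj'}\,h'\,T_{pm'}^*=\delta_{jm'}\,T_{lj'}\,hh'\,T_{km}^*\,.
$$
Multiply on the right by $T_{qm'}$ and sum over $m'$. Since $\bar T$ is unitary, we get
$$
a_1\,h\,a_2^*a_3\,h'=a_3\,hh'\,a_2^*a_1\qquad\text{for all entries }a_1,a_2,a_3\text{ of }T\,.
$$
The case $h=h'=1$ gives $a_1a_2^*a_3=a_3a_2^*a_1$. Comparing the cases $(h,1)$ and $(1,h)$ gives $a_1[h,a_2^*a_3]=0$ for all $a_1$, hence $[h,a_2^*a_3]=0$. As the $f_x$ generate $C(G)$, this holds for every $h\in C(G)$. Therefore, for all $h,h'\in C(G)$,
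\begin{align*}
(a_1ha_2^*)(a_3h'a_4^*)&=a_1a_2^*a_3\,hh'a_4^*=a_3\,hh'\,a_2^*a_1a_4^*\\
&=a_3\,hh'\,a_4^*a_1a_2^*=(a_3h'a_4^*)(a_1ha_2^*)\,.\qedhere
\end{align*}
\end{proof}

If $U$ is real, so is $U_{(12)}U_{(13)}$, with extension $(\hat\alpha\otimes\id)\hat\alpha$. Hence the quotient of $\qisot(M\times F)$ by the relations of Lemma \ref{lemma:real} is a CQG, universal for real families. Let $\qisor(M\times F)$ be its subalgebra generated by the entries of $\theta$.

\begin{prop}
If at least one type of coupling is present, then
$$
\qisor(M\times F)\simeq C\bigl(G\times U(1)\bigr)*C\bigl(G\times PU(3)\bigr)\,.
$$
Otherwise $\qisor(M\times F)\simeq C(G)*C(G\times PU(2))*C(G\times PU(3))$.
\end{prop}

\begin{proof}
In the situation of Lemma \ref{lemma:higgs}, the entries of $\theta_3$ commute if and only if $x_0$ commutes with $r_1(C(G))$, and then $r_1=r_2$. So in each case the stated algebra is the quotient $\PP_\R$ of $\PP$ by the relations of Lemma \ref{lemma:real}, and it maps onto $\qisor(M\times F)$. Apply Lemma \ref{lemma:dilate} to a faithful representation $\pi$ of $\PP_\R$. Classical representations satisfy the same relations. Thus $\pi\oplus\pi_0$ extends, as in the proof of Theorem \ref{thm:SM}, to a real family. This proves injectivity.
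\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $U$ be a quantum family of isometries of $M\times F$ with coefficients in $Q\subset\B(K)$. Put
$$
\LL:=H_F\otimes K\,,\qquad\alpha:=\Ad_U\,,\qquad\beta(f):=\alpha(f\otimes1)\,.
$$
We first show that $\alpha$ is smooth (Lemma \ref{lemma:smooth}). We then show that $\beta$ comes from a spectral measure on $\Iso$ (Lemmas \ref{lemma:DF}--\ref{lemma:rho}). Finally we divide $U$ by the lift of this measure and prove that the quotient is constant (Lemma \ref{lemma:const}).

\begin{lemma}\label{lemma:smooth}
For $a\in\A$, the operator $\alpha(a)$ is multiplication by a smooth function $M\to B\otimes Q$.
\end{lemma}

\begin{proof}
Consider the vectors of the Hilbert module $\HH\otimes Q$ lying in the domain of every power of $D\otimes1$. In an eigenbasis of $D$ their coefficients decrease rapidly in norm. By Weyl's law and the Sobolev estimates for eigenspinors, they are smooth sections of $S\otimes H_F\otimes Q$. This space of vectors is preserved by $U$, $U^*$ and $a\otimes1$, hence by $\alpha(a)$.

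Choose finitely many smooth spinors $\zeta_j$ with $\sum_j|\zeta_j(x)|^2=1$ for all $x$. Define a smooth function $a':M\to\B(H_F)\otimes Q$ by
$$
a'(x)_{\eta,\xi}:=\sum\nolimits_j\bigl\langle\zeta_j(x)\otimes\eta\otimes1,\ \bigl(\alpha(a)(\zeta_j\otimes\xi\otimes1)\bigr)(x)\bigr\rangle\,.
$$
For a state $\omega$, the slice $(\id\otimes\omega)\alpha(a)$ is a function in $\A''=L^\infty(M)\otimes B$. By the formula above, it equals $(\id\otimes\omega)a'$ almost everywhere. So $a'$ takes values in $B\otimes Q$, and $\alpha(a)=a'$.
\end{proof}

\begin{lemma}\label{lemma:DF}
For all $f\in C^\infty(M)$ and $x\in M$, the element $\beta(f)(x)$ commutes with $D_F$.
\end{lemma}

\begin{proof}
We may take $f$ real. Put $k=\beta(f)$, which commutes with $\gamma_F$. Conjugating $[[D,f],f]=0$ by $U$ gives
$$
[c(dk)\gamma_F,k]+[[D_F,k],k]=0\,.
$$
The first term commutes with $\gamma_F$ and the second anticommutes with it, so both vanish. Then $e^{itk}D_Fe^{-itk}=D_F+it[k,D_F]$ for all real $t$. The left side is bounded in $t$, so $[k,D_F]=0$.
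\end{proof}

We recall two facts about pseudodifferential operators. Let $\Psi$ be the norm closure of the classical operators of order $0$ on $S$. The principal symbol extends to a homomorphism $\mathrm{sym}:\Psi\to C(S^*M,\mathrm{End}\,S)$ with kernel $\K(\HH_M)$. Next, put $P_M=(1+D_M^2)^{1/2}$. Egorov's theorem for operators of Laplace type \cite[Thm.~1.4]{JS07} states that conjugation by $e^{itP_M}$ preserves the classical operators of order $0$, and acts on their symbols by parallel transport along the geodesic flow. In particular, for $f\in C^\infty(M)$ and a suitable orientation of time,
\begin{equation}\label{eq:egorov}
\tau_t(f):=e^{itP_M}fe^{-itP_M}\in\Psi\,,\qquad\mathrm{sym}(\tau_tf)(x,\ee)=f\bigl(\exp_x(t\ee)\bigr)\cdot1\,,
\end{equation}
where unit covectors are identified with unit vectors. By continuity the same holds for $f\in C(M)$.

\begin{lemma}\label{lemma:comm}
For all $f\in C^\infty(M)$, $a\in\A$ and $x,y\in M$, the elements $\beta(f)(y)$ and $\alpha(a)(x)$ commute.
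\end{lemma}

\begin{proof}
Put $P=(1+D^2)^{1/2}$. The operators $P$ and $P_M\otimes1$ have a common eigenbasis, and the differences of their eigenvalues tend to zero. So $e^{itP}-e^{itP_M}\otimes1$ is compact. The symbol in \eqref{eq:egorov} is scalar, hence $[e^{itP}fe^{-itP},a]$ is compact.

Now $U$ commutes with $e^{itP}$ and normalizes the ideal $\K(\HH)\otimes Q$. Thus $[e^{itP}\beta(f)e^{-itP},\alpha(a)]$ lies in this ideal, and so does
$$
\bigl[(\tau_t\otimes\id)\beta(f),\,\alpha(a)\bigr]\,.
$$
By Lemma \ref{lemma:smooth}, both entries of this commutator belong to $\Psi\otimes\B(H_F)\otimes Q$. Applying $\mathrm{sym}\otimes\id$, which annihilates the ideal, we find
$$
\bigl[\beta(f)(\exp_x(t\ee)),\,\alpha(a)(x)\bigr]=0
$$
for all $t$ and all $(x,\ee)\in S^*M$. Since $M$ is closed and connected, every $y$ is of the form $\exp_x(t\ee)$.
\end{proof}

\begin{lemma}\label{lemma:rho}
There is a homomorphism $\rho:C(\Iso)\to B\otimes Q$ with $\beta(f)(x)=\rho(f_x)$. Its range commutes with $D_F$, $\gamma_F$ and all the $\alpha(a)(x)$.
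\end{lemma}

\begin{proof}
By Lemma \ref{lemma:comm}, the elements $\beta(f)(x)$ generate a commutative $C^*$-algebra $\mathcal C\subset B\otimes Q$. It has the stated commutation properties by Lemmas \ref{lemma:DF} and \ref{lemma:comm}. A character $\omega$ of $\mathcal C$ defines a map $k_\omega:M\to M$ through $\omega(\beta(f)(x))=f(k_\omega(x))$. This map is smooth by Lemma \ref{lemma:smooth}.

For real $f$ we have $[D,f]^2=-|df|^2$. By Lemma \ref{lemma:DF}, $[D,\beta(f)]=c(d\beta(f))\gamma_F$, and the components of $d\beta(f)$ lie in $\mathcal C$. Squaring gives $|d\beta(f)|^2=\beta(|df|^2)$, that is
$$
|d(f\circ k_\omega)|^2=|df|^2\circ k_\omega\,.
$$
So $k_\omega$ is a local isometry of $M$ into itself, hence a Riemannian covering. Its degree is one by comparison of volumes, so $k_\omega\in\Iso$. The map $\omega\mapsto k_\omega^{-1}$ is continuous, because the topology of $\Iso$ is that of pointwise convergence. Let $\rho$ be the pull-back along this map.
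\end{proof}

\begin{lemma}\label{lemma:const}
The homomorphism $\rho$ factors through $C(\Gamma)$. There is a unitary $v\in\B(\LL)$ such that $\nu(\varphi):=\rho(\varphi\circ s)v$ satisfies $U=(\id\otimes\nu)(W)$ and \eqref{R2}. Moreover $vbv^*$ lies in $B\otimes Q$ and commutes with the range of $\rho$, for all $b\in B$.
\end{lemma}

\begin{proof}
For $\ell\in H^1(M;\Z_2)$ let $\LL_\ell\subset\LL$ be the spectral subspace of $\rho$ for the open and closed set $\{g:\ell(g)=\ell\}$. Consider the flat Hilbert bundle $\E:=\bigoplus_\ell\Lambda_\ell\otimes\LL_\ell$, and put $\varepsilon:=\rho(\sg)$. Decompose $\LL$ into spaces $L^2(\Iso,\mu_i)$ on which $\rho$ acts by multiplication. Letting the lift $s(g)$ act over the point $g$, we obtain a unitary
$$
Z=\int s(g)\otimes d\rho(g)\;:\;L^2(M,S\otimes\E)\to\HH_M\otimes\LL\,.
$$
It commutes with every operator on $\LL$ that commutes with the range of $\rho$, in particular with $D_F$, $\gamma_F$ and $\varepsilon$. Let $D_\E$ be the Dirac operator twisted by $\E$, and $D':=D_\E\,\varepsilon\gamma_F+D_F$. By \eqref{eq:lift},
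$$
ZfZ^*=\beta(f)\,,\qquad ZD'Z^*=D\,,\qquad Z(\gamma_M\varepsilon\gamma_F)Z^*=\gamma\quad(d\text{ even})\,.
$$
Hence the unitary $V:=Z^*U$ satisfies $Vf=fV$ and $VD=D'V$. For even $d$ it also satisfies $V\gamma_M\gamma_F=\gamma_M\varepsilon\gamma_FV$.

We have $D'^2=D_\E^2+D_F^2$. So the smooth vectors of $D$ and of $D'$ are the smooth sections of $S\otimes\LL$ and of $S\otimes\E$, and $V$ maps the former onto the latter. As $V$ commutes with functions, it preserves the pointwise norm of smooth sections. It is therefore given by unitaries $V(x):S_x\otimes\LL\to S_x\otimes\E_x$. Taking the commutator of $VD=D'V$ with functions gives
$$
V(x)\,c(\ee)\gamma_F=c(\ee)\,\varepsilon\gamma_F\,V(x)\,.
$$
Multiply these identities over an orthonormal basis. For odd $d$ the volume element is a scalar, and we get $V\gamma_F=\varepsilon\gamma_FV$. For even $d$ we get $V\gamma_M=\gamma_MV$, and the relation with the grading again gives $V\gamma_F=\varepsilon\gamma_FV$. In both cases $V(x)$ commutes with Clifford multiplication. Hence $V(x)=1\otimes v(x)$ for unitaries $v(x):\LL\to\E_x$.

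Let $\eta\in\LL$ be an eigenvector of $\gamma_F$ and $\zeta$ a smooth spinor. The section $v\eta$ of $\E$ is smooth, and $D'V(\zeta\otimes\eta)=VD(\zeta\otimes\eta)$ reads
$$
\sum\nolimits_jc(\ee^j)\zeta\otimes\nabla_j(v\gamma_F\eta)+\zeta\otimes(D_Fv-vD_F)\eta=0\,.
$$
The two terms lie in opposite eigenspaces of $\varepsilon\gamma_F$, so both vanish. Since the $c(\ee^j)$ are linearly independent, $v\eta$ is parallel. Thus $\E$ is spanned by parallel sections. For $\ell\neq0$ the bundle $\Lambda_\ell$ has holonomy $-1$ along some loop, so $\LL_\ell=0$.

We conclude that $\rho$ factors through $C(\Gamma)$ and that $v$ is a constant unitary of $\LL$, with $vD_F=D_Fv$ and $v\gamma_F=\varepsilon\gamma_Fv$. This gives $U=Z(1\otimes v)=(\id\otimes\nu)(W)$ and \eqref{R2}.

Finally, $\alpha(1\otimes b)$ and $Z$ commute with the range of $\rho$. So does $1\otimes vbv^*=Z^*\alpha(1\otimes b)Z$, which therefore commutes with $Z$. Hence $1\otimes vbv^*=\alpha(1\otimes b)$, and $vbv^*\in B\otimes Q$ by Lemma \ref{lemma:smooth}.
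\end{proof}

Since $W$ is faithful, the Stone--Weierstrass theorem shows that products of an odd number of its coefficients span a dense subspace of $C^-$. Together with \eqref{R1}, this has the following consequence:
\begin{equation}\label{eq:gen}
\text{$U$ determines $\nu$, and the entries of $\nu$ lie in the $C^*$-algebra generated by the $U_{\eta,\xi}$.}
\end{equation}
In particular $\nu$ takes values in $\B(H_F)\otimes Q$, and Lemma \ref{lemma:const} gives \eqref{R4}.

It remains to deal with the real structure. Condition (b) of Definition \ref{def:fam} is equivalent to \eqref{R3} for the coefficients of $W$. These need not span a dense subspace of $C^-$, and the bar is not multiplicative, so an argument is needed. For $h\in C(\Gamma)$ write $\rho(h)=\sum_kb_k\otimes q_k$ with $b_k\in B$, and put
$$
\Phi_h(X):=\sum\nolimits_k(1\otimes q_k)\,X\,(b_k^t\otimes1)\,,\qquad X\in\B(H_F)\otimes Q\,.
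$$
Since $b_k^t\in B^\circ$ commutes with $B$, we have
\begin{equation}\label{eq:Phi}
(\rho(h)X)^t=\Phi_h(X^t)\,,\qquad\Phi_h(bXX')=b\,\Phi_h(X)X'\qquad(b\in B,\ X'\in B\otimes Q)\,.
\end{equation}

\begin{lemma}\label{lemma:R3}
The map $\nu$ satisfies \eqref{R3}.
\end{lemma}

\begin{proof}
Let $C_0^-$ be the closed subspace of those $\varphi\in C^-$ with $\nu(\varphi)^t=\nu(\bar\varphi)^*$. We must show that $C_0^-=C^-$. For $x\in M$, let $C_x^-$ be the span of the functions $w\mapsto\langle\zeta_0,(w\zeta)(x)\rangle$, with $\zeta$ a smooth spinor and $\zeta_0\in S_x$. These are uniform limits of coefficients of $W$, so $C_x^-\subset C_0^-$. They have no common zero, so $C(\Gamma)\,C_x^-$ spans $C^-$. Replacing $\zeta$ by $f\zeta$ shows that $f_xC_x^-\subset C_x^-$.

Let $h=f_x$. For $\varphi\in C_x^-$, \eqref{eq:Phi} and \eqref{eq:module} give
\begin{equation}\label{eq:key}
\Phi_h\bigl(\nu(\bar\varphi)^*\bigr)=\nu(h\varphi)^t=\nu(\bar h\bar\varphi)^*=\nu(\bar\varphi)^*\rho(h)\,.
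\end{equation}
Multiply on the right by $\rho(h')\in B\otimes Q$, with $h'\in C(\Gamma)$, and use \eqref{eq:Phi}. The outer terms of \eqref{eq:key} are then equal for $h'\varphi$ as well, hence for every $\varphi\in C^-$. So for any $\varphi\in C_0^-$,
$$
\nu(h\varphi)^t=\Phi_h\bigl(\nu(\varphi)^t\bigr)=\Phi_h\bigl(\nu(\bar\varphi)^*\bigr)=\nu(\bar{h\varphi})^*\,.
$$
Thus $C_0^-$ is stable under multiplication by all the $f_x$, which generate $C(\Gamma)$. As it contains $C_x^-$, it equals $C^-$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The preceding lemmas and \eqref{eq:gen} show that every family comes from a unique solution of \eqref{R1}--\eqref{R4}. We prove the converse, and then the statements on the universal object.

\medskip\noindent\textbf{1.} Let $\nu=\rho(\,\cdot\circ s)v$ be a solution, and $U=(\id\otimes\nu)(W)$. Condition (a) follows from \eqref{R2} and \eqref{eq:lift}. Condition (b) follows from \eqref{R3}, since $W$ commutes with $J_M$.

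By \eqref{R4}, $\rho$ takes values in $B\otimes Q$, so $\Phi_h$ is defined and \eqref{eq:Phi} holds. By \eqref{R3}, the computation \eqref{eq:key} is now valid for all $h$ and $\varphi$. It gives $\Phi_h(\nu(\varphi)^*)=\rho'(h)\nu(\varphi)^*$. Write
$$
b\,\nu(\varphi)^*=\sum\nolimits_j\nu(\varphi_j)^*X_j\,,\qquad X_j:=\nu(\varphi_j)\,b\,\nu(\varphi)^*\in B\otimes Q\,.
$$
Applying $\Phi_h$ to both sides and using \eqref{eq:Phi}, we get $b\,\rho'(h)\nu(\varphi)^*=\rho'(h)\,b\,\nu(\varphi)^*$. By \eqref{R1}, $\rho'(h)$ commutes with $B$. Equivalently, $vbv^*$ commutes with the range of $\rho$.

Hence $\theta(b\otimes h):=vbv^*\rho(h)$ is a homomorphism satisfying \eqref{eq:theta}, and it has values in $B\otimes Q$ by \eqref{R4}. Writing $U=Z(1\otimes v)$ with $Z=\int s(g)\otimes d\rho(g)$, we find from \eqref{eq:lift} that $\Ad_U(f\otimes b)(x)=\theta(b\otimes f_x)$. This proves condition (c).

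\medskip\noindent\textbf{2.} Solutions are contractive, so the universal $C^*$-algebra $Q_0$ for the relations exists. Its family $U$ is universal among all quantum families, and its coefficients generate $Q_0$ by \eqref{eq:gen}.

The unitary $U_{(12)}U_{(13)}$ is a family with coefficients in $Q_0\otimes Q_0$. Indeed (a) and (b) are clear, and (c) holds because $\Ad_U$ maps $C(M)\otimes B$ into $C(M)\otimes B\otimes Q_0$. So there is a homomorphism $\Delta$ with $(\id\otimes\Delta)U=U_{(12)}U_{(13)}$, and it is coassociative. On each eigenspace of $D^2$ the matrix $U$ is biunitary, by (b). Therefore $Q_0$ is a CQG. If a family is a corepresentation of a CQG $Q$, the induced map $Q_0\to Q$ respects the coproducts on generators. Thus $Q_0=\qisot(M\times F)$.

Formula \eqref{eq:coprodnu} holds for the coefficients of $W$ on the eigenspaces of $D_M^2$. Products of an odd number of these span the odd representative functions. It therefore suffices to check that the right side of \eqref{eq:coprodnu} respects the triple product in \eqref{R1}. By \eqref{eq:module}, its triple product is
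$$
\sum\nu(\varphi_{(1)})_{(12)}\;\rho(\varphi_{(2)}\bar{\psi_{(2)}})_{(13)}\;\rho'(\bar{\psi_{(1)}}\chi_{(1)})_{(12)}\;\nu(\chi_{(2)})_{(13)}\,.
$$
The two middle factors commute, because $\rho$ has first leg in $B$ and $\rho'$ commutes with $B$. Exchanging them gives the right side of \eqref{eq:coprodnu} for $\varphi\bar\psi\chi$, as required. Formula \eqref{eq:coprodtheta} now follows from \eqref{eq:theta}.

Finally, the coefficients of the operators $\Ad_U(f\otimes b)$ have the same closed span as the entries of the elements $\theta(b\otimes f_x)$. Since the $f_x$ generate $C(\Gamma)$, the algebra $\qiso(M\times F)$ is generated by the entries of $\theta$.
\end{proof}

\end{document}
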